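\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]

\title{Thin tubes and isoparametric foliations on double manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C12, 53C21, 53C40.}
\keywords{Isoparametric hypersurface, positive scalar curvature, double of a manifold, focal submanifold, tube.}

\begin{document}

\begin{abstract}
Tang, Xie and Yan proved that doubling either side of a minimal isoparametric hypersurface in the unit sphere $S^n$ produces a manifold with positive scalar curvature and an isoparametric foliation. We give a short proof by realizing the double as a thin tube around a focal submanifold in $S^n\times\R$. The horizontal slices of the tube form the foliation, and a rescaling shows that its scalar curvature is positive. No curvature tensor has to be computed.
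\end{abstract}

\maketitle

\section{Introduction}

Positive scalar curvature is a weak condition on a Riemannian metric, yet many closed manifolds admit no such metric, as the spin obstructions of A. Lichnerowicz (\cite{Lic}) and N. Hitchin (\cite{Hit}) show. The basic source of examples is the work of Schoen and Yau (\cite{SY}) and of Gromov and Lawson (\cite{GL1}), according to which positive scalar curvature survives surgery in codimension at least three. Gromov and Lawson (\cite{GL2}) also studied the \emph{double} $D(X)$ of a compact manifold $X$ with boundary, that is, the union of two copies of $X$ along $\partial X$. Tang, Xie and Yan (\cite{TXY}) brought these ideas into isoparametric theory. The purpose of this note is to give a simpler proof of their main theorem.

We use the definitions of \cite{TXY}. A non-constant smooth function $f$ on a Riemannian manifold is \emph{isoparametric} if
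\begin{equation}\label{ab}
|\nabla f|^2=b(f),\qquad \triangle f=a(f),
\end{equation}
with $b$ smooth and $a$ continuous. Its level sets form an \emph{isoparametric foliation}, which is \emph{proper} if the singular levels have codimension at least two. In the unit sphere, the isoparametric hypersurfaces are the connected hypersurfaces with constant principal curvatures. The only fact about them that we need is the following classical one (\cite{Mu}; see also \cite[Chapter 3]{CR}).

\vspace{2mm}
\noindent\textbf{Theorem} (Cartan, M\"unzner)\,\,
{\itshape
A compact isoparametric hypersurface $Y$ divides $S^n(1)$ into two closed regions $S^n_+$ and $S^n_-$. For each sign there are a closed submanifold $M_\pm$ of codimension $m_\pm+1\geq2$, with normal bundle $\nu_\pm$, and a number $r_\pm>0$, such that the normal exponential map is a diffeomorphism from $\{w\in\nu_\pm:|w|\leq r_\pm\}$ onto $S^n_\pm$. For $0<r\leq r_\pm$, the image of $\{|w|=r\}$ is a hypersurface parallel to $Y$ with constant principal curvatures.
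}
\vspace{2mm}

The construction is as follows. Since the two sides play the same role, we work with $S^n_+$ and write $M$, $m$, $\nu$ for $M_+$, $m_+$, $\nu_+$. We identify $S^n_+$ with the disc bundle above, keeping the round metric on it, and put $Y_r:=\{|w|=r\}$. For $0<\ve<r_+$, define
\begin{equation}\label{tube}
D_\ve:=\{(w,t)\in S^n_+\times\R~:~|w|^2+t^2=\ve^2\},
\end{equation}
with the metric induced from the Riemannian product $S^n(1)\times\R$. This is the tube of radius $\ve$ around $M\times\{0\}$. The following statement contains Theorem 1.1 of \cite{TXY}, where $Y$ is assumed to be minimal.

\begin{thm}\label{main}
For every compact isoparametric hypersurface $Y$ of $S^n(1)$, $n\geq3$, both $D(S^n_+)$ and $D(S^n_-)$ carry a metric which has everywhere positive scalar curvature and admits a proper isoparametric foliation. On each half of the double, the leaves are the focal submanifold and the hypersurfaces parallel to $Y$. The regular leaves have constant principal curvatures.
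\end{thm}

\begin{rem}
Tang, Xie and Yan, following \cite{GL1}, bend $S^n_+$ inside $S^n_+\times\R$ near the minimal hypersurface. They compute the resulting scalar curvature using the Gauss equation, the Peng--Terng formula, the Bochner formula and the Cartan--M\"unzner equations, and then distinguish two cases. For $(m_+,m_-)=(1,1)$ it vanishes along the neck, which their definition of positivity allows. We bend near the focal submanifold instead. There the curvature of a small sphere $S^{m+1}$ dominates, and none of these formulas is needed. Their metric remains round away from the neck; this is not part of the statement of their theorem, and we do not claim it for $D_\ve$. The identification of the double with a sphere bundle, and the factor $\cos\theta$ in the principal curvatures of the leaves, both appear in \cite{TXY}.
\end{rem}

\begin{rem}
The closest earlier work is that of Peng and Qian (\cite{PQ}), whose main concern is Ricci curvature. They already use a small sphere bundle in $\nu\oplus\mathbf{1}$ and its height function. Their results give a second proof of the theorem, with strict positivity and without minimality, so these two improvements are not new. They put a connection metric on the bundle and determine its curvature tensor and the shape operators of the leaves by moving frames. (The curvature could also be obtained from the theory of Riemannian submersions.) Our point is that no auxiliary metric is needed. With the metric that $S^n\times\R$ already has, the leaves are the hypersurfaces $Y_r$ themselves, so the foliation is inherited, and positivity follows from continuity alone.

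The principle that thin tubes in codimension at least three have positive scalar curvature goes back to \cite{GL1}; see also Carr (\cite{Car}). We prove the case we need by a standard rescaling.
\end{rem}

The same picture explains Proposition 1.1 of \cite{TXY}:

\begin{prop}\label{pi}
Each of $D(S^n_\pm)$ is diffeomorphic to the boundary of a compact domain in $\R^{n+1}$. In particular, it is stably parallelizable.
\end{prop}

\section{Geometry of the double manifold}

In this section we prove Theorem \ref{main}. Write the points of $S^n_+-M$ as $w=ru$, where $0<r\leq r_+$ and $u$ lies in the unit normal bundle $S(\nu)$. By the Gauss lemma, the round metric takes the form
$$dr^2+g_r,$$
where $g_r$ is the metric of $Y_r$, regarded as a metric on $S(\nu)$. The principal curvatures $\mu_1,\dots,\mu_{n-1}$ of $Y_r$ with respect to $-\partial_r$ are the eigenvalues of $\frac12\partial_rg_r$ relative to $g_r$. They depend only on $r$, and so does their sum $H(r)$.

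\vspace{3mm}
\noindent\textbf{Step 1:} \emph{$D_\ve$ is diffeomorphic to $D(S^n_+)$.}

By (\ref{tube}), $D_\ve$ is the sphere bundle of radius $\ve$ in $\nu\oplus\mathbf{1}$, hence a smooth closed hypersurface. It is covered by the meridians
\begin{equation}\label{meridian}
\theta\longmapsto(\ve\sin\theta\cdot u,~\ve\cos\theta),\qquad 0\leq\theta\leq\pi,\quad u\in S(\nu).
\end{equation}
Send the point $ru$ of the first copy of $S^n_+$ to the point (\ref{meridian}) with $\theta=\frac{\pi r}{2r_+}$, and the point $ru$ of the second copy to the one with $\theta=\pi-\frac{\pi r}{2r_+}$. On each fibre this is the usual identification of two discs with the hemispheres of $S^{m+1}$, and $\theta$ is a collar coordinate across $Y$. We thus obtain a diffeomorphism $D(S^n_+)\to D_\ve$. It takes the copies of $M$ and of the $Y_r$ to the level sets of the smooth function
$$f:=t/\ve=\cos\theta.$$

\vspace{2mm}
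\noindent\textbf{Step 2:} \emph{$f$ is isoparametric on $D_\ve$.}

Put $s=\ve\theta$. Substituting $r=\ve\sin\theta$ and $t=\ve\cos\theta$ into $dr^2+g_r+dt^2$, we see that for $0<\theta<\pi$ the metric of $D_\ve$ is
\begin{equation}\label{metric}
ds^2+g_{r(s)},\qquad r(s)=\ve\sin(s/\ve).
\end{equation}
Since $\partial_sg_{r(s)}=\cos\theta\cdot\partial_rg_r$, the regular levels of $f$ have the constant principal curvatures $\mu_i(r)\cos\theta$. Moreover, (\ref{metric}) gives
$$|\nabla f|^2=(\partial_sf)^2=\frac{1-f^2}{\ve^2},\qquad
\triangle f=\partial_s^2f+H(r)\cos\theta\cdot\partial_sf,$$
and the last expression depends only on $\theta$. Both $|\nabla f|^2$ and $\triangle f$ are continuous on all of $D_\ve$. Passing to the limit along the meridians (\ref{meridian}), we conclude that the formula for $|\nabla f|^2$ holds everywhere, and that $\triangle f$ is a continuous function of $\theta=\arccos f\in[0,\pi]$. This is (\ref{ab}). The singular levels $M\times\{\pm\ve\}$ have codimension $m+1\geq2$, so the foliation is proper.

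\vspace{3mm}
\noindent\textbf{Step 3:} \emph{The scalar curvature $R_\ve$ of $D_\ve$ satisfies}
\begin{equation}\label{limit}
\ve^2R_\ve\longrightarrow m(m+1)\quad\text{uniformly as }\ve\to0.
\end{equation}

Let $k=\dim M$. A chart $U\subset\R^k$ of $M$ and an orthonormal frame of $\nu$ over it give coordinates $(y,w)$ on $S^n_+$, with $y\in U$ and $w\in\R^{m+1}$, $|w|<r_+$. Let $G(y,w)$ be the matrix of the round metric in these coordinates. It is smooth, and
$$G(y,0)=h(y)\oplus I_{m+1},$$
where $h(y)$ is the matrix of the metric of $M$.

Consider the fixed cylinder
$$C:=\{(z,v,\tau)\in\R^k\times\R^{m+1}\times\R~:~|z|<1,~|v|^2+\tau^2=1\}.$$
For $y$ in a compact set $K\subset U$ and $\ve$ small, the map $(z,v,\tau)\mapsto(y+\ve z,\ve v,\ve\tau)$ identifies $C$ with a neighborhood in $D_\ve$ of the fibre over $y$. It pulls back $\ve^{-2}$ times the metric of $D_\ve$ to the restriction to $C$ of
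\begin{equation}\label{rescaled}
G(y+\ve z,\ve v)+d\tau^2,
\end{equation}
where the matrix $G$ is read as a quadratic form in $(dz,dv)$. The scalar curvature of this metric on $C$ is therefore $\ve^2R_\ve$.

Now (\ref{rescaled}) is smooth in all its variables, including at $\ve=0$. At $\ve=0$ it equals
$$\sum_{i,j}h_{ij}(y)\,dz_i\,dz_j+|dv|^2+d\tau^2,$$
whose coefficients do not depend on $z$. On $C$ this is the product of a flat metric with the unit sphere $S^{m+1}(1)$, and so has scalar curvature $m(m+1)$. Scalar curvature depends continuously on the coefficients of a metric and their first two derivatives. Evaluating at $z=0$, we obtain (\ref{limit}) uniformly for $(y,v,\tau)$ in the compact set $K\times S^{m+1}$. Finitely many such sets $K$ cover $M$, and (\ref{limit}) follows.

\vspace{2mm}
Since $m\geq1$, we have $R_\ve>0$ everywhere once $\ve$ is small. Together with Steps 1 and 2, this proves Theorem \ref{main} for $D(S^n_+)$. The same argument with $M_-$ in place of $M_+$ proves it for $D(S^n_-)$.\hfill$\Box$

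\vspace{3mm}
The following example is not needed for the proof. It illustrates (\ref{limit}) in the borderline case $(m_+,m_-)=(1,1)$.

\begin{exa}
Let $Y$ be the minimal Clifford torus in $S^3(1)$. Then $M$ is a great circle, $r_+=\pi/4$, $D_\ve\cong S^1\times S^2$, and $g_r=\sin^2r\,d\alpha^2+\cos^2r\,d\beta^2$. The doubly warped product (\ref{metric}) has scalar curvature
$$R_\ve=6(r')^2-4r''\cot2r=6\cos^2\theta+\frac{2}{\ve^2}\cdot2r\cot2r,\qquad r=\ve\sin\theta.$$
Thus $\ve^2R_\ve\to2$, and $R_\ve>0$ for every $\ve<\pi/4$. In the limiting case $\ve=\pi/4$ the tube reaches the minimal torus, and its scalar curvature vanishes exactly there.
\end{exa}

\section{Topology of the double manifold}

It remains to prove Proposition \ref{pi}. By Step 1, $D(S^n_+)$ is diffeomorphic to the boundary of the compact domain $\{|w|^2+t^2\leq\ve^2\}$ in $S^n\times\R$. The map $(x,t)\mapsto e^tx$ identifies $S^n\times\R$ with $\R^{n+1}-\{0\}$, which gives the first assertion. The outward normal field trivializes the normal bundle of this boundary, so
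$$T(D(S^n_+))\oplus\mathbf{1}\cong T\R^{n+1}|_{D(S^n_+)}$$
is trivial. The same holds for $D(S^n_-)$.\hfill$\Box$

\begin{rem}
For the finer topology of these manifolds in the homogeneous and FKM cases, which we do not treat here, see \cite[Section 3]{TXY} and the recent work of Firester and Tsiamis (\cite{FT}). The latter also embed them as minimal hypersurfaces in $S^{n+1}(1)$.
\end{rem}

\begin{thebibliography}{TXY}

\bibitem[Car]{Car}
R. Carr, \emph{Construction of manifolds of positive scalar curvature}, Trans. Amer. Math. Soc. \textbf{307} (1988), 63--74.

\bibitem[CR]{CR}
T. E. Cecil and P. J. Ryan, \emph{Geometry of Hypersurfaces}, Springer Monographs in Mathematics, Springer, New York, 2015.

\bibitem[FT]{FT}
B. Firester and R. Tsiamis, \emph{Topology of minimal surfaces in the sphere from capillarity}, arXiv:2604.04928.

\bibitem[GL1]{GL1}
M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.

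\bibitem[GL2]{GL2}
M. Gromov and H. B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. \textbf{111} (1980), 209--230.

\bibitem[Hit]{Hit}
N. Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

\bibitem[Lic]{Lic}
A. Lichnerowicz, \emph{Spineurs harmoniques}, C. R. Acad. Sci. Paris \textbf{257} (1963), 7--9.

\bibitem[M\"u]{Mu}
H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren, I and II}, Math. Ann. \textbf{251} (1980), 57--71, and \textbf{256} (1981), 215--232.

\bibitem[PQ]{PQ}
C. K. Peng and C. Qian, \emph{Ricci curvature of double manifolds via isoparametric foliations}, Adv. Math. \textbf{311} (2017), 469--480; arXiv:1601.03125.

\bibitem[SY]{SY}
R. Schoen and S. T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

\bibitem[TXY]{TXY}
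Z. Z. Tang, Y. Q. Xie and W. J. Yan, \emph{Schoen-Yau-Gromov-Lawson theory and isoparametric foliations}, Comm. Anal. Geom. \textbf{20} (2012), 989--1018; arXiv:1107.5234.

\end{thebibliography}

\end{document}
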